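\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.75cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\upshape(\arabic*)}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\Na}{\mathcal N_a}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Robin functions and the upper critical Choquard equation]{A comparison principle for Robin functions and the upper critical Choquard equation in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study least energy solutions of $-\Delta u+au=(|x|^{-\alpha}*u^{6-\alpha})u^{5-\alpha}$ in a bounded domain of $\R^3$ with Dirichlet boundary condition. For every $\alpha\in(0,3)$, every bounded domain and every bounded $a$ with $-\Delta+a$ coercive, the associated infimum is achieved if and only if the Robin function is positive somewhere. J.~Gao proved this for small $\alpha$ and regular data. Our proof rests on a comparison principle: an inequality between Robin functions extends to the Green's functions. The same principle shows that a critical function is strictly negative, with an optimal bound, at every zero of its Robin function. This answers a question of Brezis. We then find the leading term of the energy and the blow-up profile for arbitrary small bounded perturbations of a critical function, including the degenerate ones. All results also hold for the Brezis--Nirenberg problem.
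\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Choquard equation
\begin{equation}\label{eq-main}
\begin{cases}
-\Delta u+au=\displaystyle\left(\int_\Omega\frac{u^{6-\alpha}(y)}{|x-y|^\alpha}dy\right)u^{5-\alpha}&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Unless stated otherwise, $\Omega\subset\R^3$ is an arbitrary bounded domain, $0\le\alpha<3$, and $a\in L^\infty(\Omega)$ is \emph{coercive}, meaning that for some $c>0$
\[
E_a(u):=\int_\Omega|\nabla u|^2+au^2\,dx\ge c\int_\Omega|\nabla u|^2dx\qquad\text{for all }u\in H^1_0(\Omega).
\]
Equations of this type come from models of polarons and of self-gravitating quantum matter; see the survey \cite{MVS}.

In the whole space, the role of least energy solutions is played by multiples of the bubbles
\[
U_{\xi,\lambda}(x)=\frac{\lambda^{1/2}}{(1+\lambda^2|x-\xi|^2)^{1/2}},\qquad \xi\in\R^3,\ \lambda>0.
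\]
They realize the best constant $S_{HL}$ in the inequality $\|\nabla u\|_2^2\ge S_{HL}\|u\|_{HL}^2$, where
\[
\|u\|_{HL}:=\left(\iint\frac{|u(x)|^{6-\alpha}|u(y)|^{6-\alpha}}{|x-y|^\alpha}dxdy\right)^{\frac1{2(6-\alpha)}}.
\]
By a least energy solution of \eqref{eq-main} we mean the appropriate multiple of a nonnegative minimizer for
\[
S_{HL}(a):=\inf\{E_a(u):u\in H^1_0(\Omega),\ \|u\|_{HL}=1\}.
\]

We allow $\alpha=0$ because then $\|u\|_{HL}=\|u\|_6$, $S_{HL}$ is the Sobolev constant $S$, and we recover the problem of Brezis and Nirenberg \cite{BN}. For that problem, Brezis \cite{B} conjectured that attainment of the infimum, its being smaller than $S$, and positivity of the Robin function at some point are equivalent. Druet \cite{D} proved this by blow-up analysis, and Esposito \cite{E} gave a proof for continuous $a$.

For $\alpha>0$, existence results go back to F.~Gao and Yang \cite{GY}. J.~Gao \cite[Theorem 1.1]{G} proved the analogue of Druet's theorem for sufficiently small $\alpha$, $C^2$ domains and $a\in C(\overline\Omega)\cap C^1(\Omega)$. For $(-\Delta)^s$ with $s<1$, the corresponding criterion is due to De Nitti and K\"onig \cite{DK}. Vaira, Wu and Yang \cite{VWY} extended it to all Riesz exponents, for $C^2$ domains and continuous potentials.

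Let $G_a$ be the Dirichlet Green's function of $-\Delta+a$. With the sign convention of \cite{G}, its regular part and the Robin function are
\[
H_a(x,y):=G_a(x,y)-\Gamma(x-y),\qquad \phi_a(x):=H_a(x,x),\qquad\text{where }\Gamma(x):=\frac1{4\pi|x|}.
\]
Our first result removes the restrictions on $\alpha$, $\Omega$ and $a$, and adds a fourth criterion.

\begin{Thm}\label{thm-exist}
For every $\alpha\in[0,3)$, the following are equivalent.
\begin{enumerate}
\item $\phi_a(x)>0$ for some $x\in\Omega$.
\item $S_{HL}(a)<S_{HL}$.
\item $S_{HL}(a)$ is achieved.
\item $G_a(x,y)>\Gamma(x-y)$ for some $x\ne y$ in $\Omega$.
\end{enumerate}
Moreover, $(2)$ and $(3)$ remain equivalent for every coercive $a\in L^{3/2}(\Omega)$.
\end{Thm}

The proof uses no blow-up analysis. It is based on the following linear result. For $x,y$ in the unit ball $B_1$ and $0\le s<1$, put
\begin{equation}\label{def-K}
\begin{gathered}
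{[x,y]}:=\sqrt{|x-y|^2+(1-|x|^2)(1-|y|^2)},\qquad \tau(x,y):=\frac{|x-y|}{[x,y]},\\
F_s(\tau):=(1+\tau)^{\frac{1+s}2}(1-\tau)^{\frac{1-s}2},\qquad K_s(x,y):=F_s(\tau(x,y))\,\Gamma(x-y).
\end{gathered}
\end{equation}

\begin{Thm}\label{thm-comp}
\begin{enumerate}
\item Let $a,b\in L^\infty(\Omega)$ be coercive. If $\phi_a\le\phi_b$ in $\Omega$, then $G_a\le G_b$ in $\Omega\times\Omega$. In particular, $\phi_a$ determines $a$.
\item Let $\Omega\subset B_1$ and $0\le s<1$. If $\phi_a(x)\le\frac{s}{4\pi(1-|x|^2)}$ in $\Omega$, then
\[
G_a\le K_s\quad\text{in }\Omega\times\Omega\qquad\text{and}\qquad S_{HL}(a)\ge\frac{S_{HL}}{1+s^2}.
\]
\end{enumerate}
\end{Thm}

The threshold in Theorem \ref{thm-exist} is described by a notion due to Hebey and Vaugon \cite{HV}.

\begin{Def}
The function $a$ is \emph{critical} if $S_{HL}(a)=S_{HL}$, while $S_{HL}(\tilde a)<S_{HL}$ whenever $\tilde a\in L^\infty(\Omega)$, $\tilde a\le a$ and $\tilde a\not\equiv a$. We write $\Na:=\{x\in\Omega:\phi_a(x)=0\}$.
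\end{Def}

Frank, K\"onig and Kova\v r\'\i k \cite[Corollary 2.2]{FKK1} showed that a critical function satisfies $a\le0$ on $\Na$. Brezis asked whether the inequality is always strict; the question is recorded in \cite[after Theorem 1.3]{FKK2}. Strictness is a hypothesis in \cite[Assumption 1.2]{FKK1}, in \cite[Assumption 1.4]{G} and in \cite{FKK2,WY}. We show that it always holds. Call $\Omega$ \emph{regular} if all its boundary points are regular for the Dirichlet problem, as is the case for Lipschitz domains.

\begin{Thm}\label{thm-brezis}
\begin{enumerate}
\item If $\Omega$ is regular, then $a$ is critical if and only if $\max_\Omega\phi_a=0$.
\item Let $\phi_a\le0$ in $\Omega$, and let $a$ be continuous at $x_0\in\Na$. Then
\begin{equation}\label{eq-brezis}
a(x_0)\le-\frac{R^2}{(R^2-|x_0-z|^2)^2}\qquad\text{for every ball }B_R(z)\supset\Omega.
\end{equation}
In particular, $a(x_0)\le-(\operatorname{diam}\Omega)^{-2}<0$. If $\Omega$ is convex, then
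\begin{equation}\label{eq-convex}
a(x_0)\le-\frac1{4\operatorname{dist}(x_0,\partial\Omega)^2}.
\end{equation}
\item These bounds are optimal among critical $a\in C(\overline\Omega)$. If $\Omega=B_R(z)$, the right side of \eqref{eq-brezis} cannot be lowered for any $x_0$. In no convex $C^2$ domain can the constant $1/4$ in \eqref{eq-convex} be increased.
\end{enumerate}
\end{Thm}

We turn to perturbations of a critical function. For $V\in L^\infty(\Omega)$, set
\[
Q_V(x):=\int_\Omega V(y)G_a(x,y)^2dy.
\]
When $\min_{\Na}Q_V<0$, the leading term of $S_{HL}-S_{HL}(a+\eps V)$ was computed in \cite{FKK1} for $\alpha=0$ and in \cite{G} for \eqref{eq-main}. For \eqref{eq-main} it was also obtained by Gao, Ghimenti, Yang and Zhao, in a work that we know only from its description in \cite{WY}. Solutions that need not be minimizers are studied in \cite{FKK2} and, for $\alpha<2$, by Wu and Yang \cite{WY}. The case $\min_{\Na}Q_V=0$ is left open in \cite{FKK1,G}, as is its fractional counterpart in \cite{VWY}.

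The next result covers all small perturbations at once. For $b$ close to $a$ in $L^\infty(\Omega)$, let
\[
M(b):=\sup\left\{\frac{\phi_b(x)^2}{|a(x)|}:x\in\Omega,\ \phi_b(x)>0\right\},\qquad\sup\emptyset:=0.
\]

\begin{Thm}\label{thm-asym}
Let $\Omega$ be regular and let $a\in C(\Omega)\cap L^\infty(\Omega)$ be critical. As $\|b-a\|_\infty\to0$,
\begin{equation}\label{eq-asym}
S_{HL}-S_{HL}(b)=\left(\frac{128}3+o(1)\right)S_{HL}\,M(b).
\end{equation}
Moreover, let $b_n\to a$ in $L^\infty(\Omega)$ with $M(b_n)>0$, and let $u_n\ge0$ be minimizers for $S_{HL}(b_n)$, renormalized so that $\|u_n\|_6=\|U_{0,1}\|_6$. Along a subsequence, there are $\xi_n\to\xi_0\in\Na$, $\lambda_n\to\infty$ and $\mu_n\to1$ such that
\begin{equation}\label{eq-profile}
\frac{\phi_{b_n}(\xi_n)^2}{|a(\xi_0)|M(b_n)}\to1,\qquad
\lambda_n\phi_{b_n}(\xi_n)\to\frac{|a(\xi_0)|}4,\qquad
\|\nabla(u_n-\mu_n\Psi_n)\|_2=o(\lambda_n^{-1}),
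\end{equation}
where $\Psi_n\in H^1_0(\Omega)$ solves $(-\Delta+b_n)\Psi_n=3U_{\xi_n,\lambda_n}^5$.
\end{Thm}

\begin{Thm}\label{thm-V}
Let $\Omega$ and $a$ be as in Theorem \ref{thm-asym}, let $0\not\equiv V\in L^\infty(\Omega)$, and put $q:=\min_{\Na}Q_V$. For small $\eps>0$, $S_{HL}(a+\eps V)$ is achieved if and only if $q\le0$. Below, $\xi_n,\xi_0,\lambda_n$ refer to Theorem \ref{thm-asym} with $b_n=a+\eps_nV$ and $\eps_n\to0^+$.
\begin{enumerate}
\item If $q<0$, then
\[
\lim_{\eps\to0^+}\frac{S_{HL}-S_{HL}(a+\eps V)}{\eps^2}=\frac{128}3S_{HL}M_V,\qquad M_V:=\max_{\Na}\frac{\min\{Q_V,0\}^2}{|a|}.
\]
The maximum is attained at $\xi_0$, $\phi_a(\xi_n)=o(\eps_n)$, and $\eps_n\lambda_n\to|a(\xi_0)|/(4|Q_V(\xi_0)|)$.
\item If $q=0$, then $\eps^4\lesssim S_{HL}-S_{HL}(a+\eps V)=o(\eps^2)$. Suppose in addition that $\Na=\{x_0\}$, that $\phi_a(x_0+h)=-\frac12h\cdot\mathcal Ah+o(|h|^2)$ with $\mathcal A$ positive definite, and that $Q_V$ is differentiable at $x_0$. Then
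\[
\lim_{\eps\to0^+}\frac{S_{HL}-S_{HL}(a+\eps V)}{\eps^4}=\frac{128}3S_{HL}\frac{\gamma^2}{|a(x_0)|},\qquad \eps_n^2\lambda_n\to\frac{|a(x_0)|}{4\gamma},
\]
where
\[
\gamma:=\iint G_a(x_0,x)V(x)G_a(x,y)V(y)G_a(y,x_0)\,dxdy+\frac12\nabla Q_V(x_0)\cdot\mathcal A^{-1}\nabla Q_V(x_0)>0.
\]
\end{enumerate}
\end{Thm}

\begin{Rem}
\begin{enumerate}
\item For smooth data, the equivalence of (1)--(3) in Theorem \ref{thm-exist} can also be deduced from Druet's theorem, using \eqref{eq-HLS} and Lemma \ref{lem-dual}. Our proof is independent of Druet's theorem and reproves it. To our knowledge, criterion (4), Theorem \ref{thm-comp}, parts (2) and (3) of Theorem \ref{thm-brezis}, and the case $q=0$ are new even for $\alpha=0$.
\item Benguria, Frank and Loss \cite{BFL} obtained a sharp Sobolev constant by bounding an explicit Green's function by $\Gamma$, and we borrow this step. The kernel $K_0$ is the conformal image of their half-space kernel.
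\item The proof of Theorem \ref{thm-comp} combines the ground state substitution with Rayleigh's monotonicity law for effective resistance \cite{DS}. Its statement was suggested by the fact that $G_0^2$, the kernel of the linearization of $a\mapsto-\phi_a$ at $a=0$, is itself a Green kernel \cite{DDMSV}.
\end{enumerate}
\end{Rem}

Section \ref{sec-2} collects preliminary facts. Theorems \ref{thm-exist}, \ref{thm-comp} and \ref{thm-brezis} are proved in Section \ref{sec-3}, and Theorems \ref{thm-asym} and \ref{thm-V} in Section \ref{sec-4}.

\medskip
\noindent\textbf{Notations.} Functions on $\Omega$ are extended by zero, $\|\cdot\|_p$ is the $L^p$ norm, and $\la f,g\ra=\int fg$. For a kernel $K$ we write $K^x=K(x,\cdot)$ and $Kf(x)=\la K^x,f\ra$; this includes $\Gamma(x,y)=\Gamma(x-y)$. We put $U=U_{0,1}$. The letters $c,C$ denote positive constants, and $f\lesssim g$ means $f\le Cg$.

\section{Preliminaries}\label{sec-2}

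We use the following results of Lieb \cite{L} and of Bianchi and Egnell \cite{BE}.

\begin{Thm}\label{thm-known}
For $u\in\dot H^1(\R^3)$ and $f\in L^{6/5}(\R^3)$,
\begin{equation}\label{eq-HLS}
S_{HL}\|u\|_{HL}^2\le S\|u\|_6^2\le\|\nabla u\|_2^2,\qquad \la f,\Gamma f\ra\le S^{-1}\|f\|_{6/5}^2.
\end{equation}
The first two inequalities are equalities for $u=U_{\xi,\lambda}$, and $|\cdot|^{-\alpha}*U_{\xi,\lambda}^{6-\alpha}=c_\alpha U_{\xi,\lambda}^\alpha$ with $c_\alpha>0$. The last one is an equality only if $f$ is a multiple of some $U_{\xi,\lambda}^5$. Furthermore,
\begin{equation}\label{eq-BE}
\inf_{\mu\in\R,\,\xi\in\R^3,\,\lambda>0}\|\nabla(u-\mu U_{\xi,\lambda})\|_2^2\le C\left(\|\nabla u\|_2^2-S\|u\|_6^2\right).
\end{equation}
\end{Thm}

We record that $\Gamma U^5=U/3$ and
\[
\int U^5=\frac{4\pi}3,\qquad\int U^6=\frac{\pi^2}4,\qquad\|\nabla U\|_2^2=\frac{3\pi^2}4,\qquad D:=\la U^5,\Gamma U^5\ra=\frac{\pi^2}{12}.
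\]

The function $G_a$ is the kernel of $(-\Delta+a)^{-1}:L^{6/5}(\Omega)\to H^1_0(\Omega)$. It is symmetric, and it is positive by coercivity and Harnack's inequality. For $v\in H^1_0(\Omega)$ we have $E_a(v-G_af)\ge0$, which gives
\begin{equation}\label{eq-var}
\la f,G_af\ra\ge2\la f,v\ra-E_a(v),\qquad \la f,v\ra^2\le E_a(v)\la f,G_af\ra.
\end{equation}
For a subdomain $\omega\subset\Omega$ we use the notation $G_{a,\omega}$ and $\phi_{a,\omega}$. Since $G_{a,\omega}f$ is the $E_a$-orthogonal projection of $G_af$ onto $H^1_0(\omega)$,
\begin{equation}\label{eq-exhaust}
G_{a,\omega}f\to G_af\quad\text{in }H^1_0(\Omega)\text{ as }\omega\text{ exhausts }\Omega.
\end{equation}

\begin{Lem}\label{lem-green}
Let $a,b\in L^\infty(\Omega)$ be coercive and $W=b-a$.
\begin{enumerate}
\item $H_a$ is continuous on $\Omega\times\Omega$, and $x\mapsto G_a^x\in L^2(\Omega)$ is bounded and continuous.
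\item We have
\begin{equation}\label{eq-res}
H_b(x,y)-H_a(x,y)=-\la WG_a^x,G_b^y\ra=-\la WG_a^x,G_a^y\ra+\la WG_a^x,G_b(WG_a^y)\ra.
\end{equation}
In particular, $H_b-H_a$ is bounded, and it tends to $0$ uniformly as $\|b-a\|_\infty\to0$.
\item If $\Omega$ is regular, then $H_a(x,y)\to-\infty$ when $x$ and $y$ tend to the same point of $\partial\Omega$.
\end{enumerate}
\end{Lem}

\begin{proof}
If $\sigma_y$ denotes harmonic measure, then
\begin{equation}\label{eq-H0}
H_0(x,y)=-\int_{\partial\Omega}\Gamma(x-\zeta)\,d\sigma_y(\zeta).
\end{equation}
Together with $0\le G_0\le\Gamma$, this gives (1) for $a=0$. It also gives (3) for $a=0$, because $\sigma_y\to\delta_\zeta$ weakly as $y$ tends to a regular point $\zeta$. Formula \eqref{eq-res} is the resolvent identity. Applying it to the pair $0,a$, and using $G_a^x=G_0^x-G_a(aG_0^x)$, we obtain the remaining assertions.
\end{proof}

The following expansion requires no differentiability of $a$.

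\begin{Lem}\label{lem-exp}
Let $a$ be continuous at $\xi_0\in\Omega$. Let $b_n\to a$ in $L^\infty(\Omega)$, $\xi_n\to\xi_0$ and $r_n\to0^+$. There are $\ell_n\in\R^3$ and $\delta>0$ such that, for large $n$ and $|x|,|y|\le\delta/r_n$,
\begin{equation}\label{eq-exp}
H_{b_n}(\xi_n+r_nx,\xi_n+r_ny)=\phi_{b_n}(\xi_n)+r_n\left(\ell_n\cdot(x+y)+\frac{a(\xi_0)}{8\pi}|x-y|+R_n(x,y)\right),
\end{equation}
where $R_n\to0$ locally uniformly and $|R_n(x,y)|\le C(1+|x|+|y|)^{3/2}$.
\end{Lem}

\begin{proof}
By \eqref{eq-H0}, $H_0$ is smooth and so is the map $x\mapsto H_0^x\in L^\infty(\Omega)$. By scaling, $\|\nabla\Gamma^x-\nabla\Gamma^y\|_{6/5}=C|x-y|^{1/2}$, so $x\mapsto\Gamma^x\in L^{6/5}(\Omega)$ is of class $C^{1,1/2}$. The operators $G_{b_n}:L^{6/5}\to L^6$ are uniformly bounded. Hence \eqref{eq-res} for the pair $0,b_n$ gives
\[
H_{b_n}(x,y)=-\la b_n\Gamma^x,\Gamma^y\ra+Z_n(x,y),
\]
where $Z_n$ is symmetric and bounded in $C^{1,1/2}$ near $(\xi_0,\xi_0)$. Put $L=1+|x|+|y|$. By Taylor's formula, $Z_n$ contributes to \eqref{eq-exp} a constant, a term linear in $x+y$, and an error $O(r_n^{3/2}L^{3/2})$.

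At the rescaled points, the other term equals $-r_n\int\tilde b_n\Gamma^x\Gamma^y$, where $\tilde b_n(z)=b_n(\xi_n+r_nz)$. Up to a constant and a term linear in $x+y$, this is $-r_n\int\tilde b_nJ_{x,y}$, with
\[
J_{x,y}(z):=\Gamma(z-x)\Gamma(z-y)-\Gamma(z)^2+1_{\{|z|>1\}}\Gamma(z)\nabla\Gamma(z)\cdot(x+y).
\]
We have $\int_{|z|\le2L}|J_{x,y}|\lesssim L\log(2L)$, and $|J_{x,y}(z)|\lesssim L^2|z|^{-4}$ for $|z|\ge2L$. This gives the bound on $R_n$. The functions $\tilde b_n$ are uniformly bounded and converge to $a(\xi_0)$ in $L^\infty_{\rm loc}$. Therefore $\int\tilde b_nJ_{x,y}\to a(\xi_0)\int J_{x,y}$ locally uniformly in $(x,y)$.

To compute $\int J_{x,y}$, integrate over $B_T(0)$ and let $T\to\infty$. The last term of $J_{x,y}$ is odd, and $\int_{B_T(0)}((\Gamma^x)^2-\Gamma^2)\to0$. By Plancherel's theorem,
\begin{equation}\label{eq-J}
\int J_{x,y}=-\frac12\int(\Gamma^x-\Gamma^y)^2=-\int\frac{1-\cos(k\cdot(x-y))}{|k|^4}\frac{dk}{(2\pi)^3}=-\frac{|x-y|}{8\pi}.
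\end{equation}
This proves the lemma.
\end{proof}

Integrating \eqref{eq-J} against $U^5(x)U^5(y)$, we find
\[
\iint\frac{|x-y|}{8\pi}U^5(x)U^5(y)\,dxdy=\frac19\int\left(\frac1{|z|^2}-\frac1{1+|z|^2}\right)dz=\frac{2\pi^2}9.
\]
Hence, for $t,A\in\R$, $\zeta\in\R^3$ and $\Lambda>0$,
\begin{equation}\label{eq-model}
\frac1D\iint\left(t-\frac A{8\pi}|x-y|\right)U_{\zeta,\Lambda}^5(x)U_{\zeta,\Lambda}^5(y)\,dxdy=\frac{64t}{3\Lambda}-\frac{8A}{3\Lambda^2}.
\end{equation}

The next lemma bounds $S_{HL}(a)/S_{HL}$ from both sides by quantities that do not involve $\alpha$.

\begin{Lem}\label{lem-dual}
\begin{enumerate}
\item Let $a\in L^{3/2}(\Omega)$ be coercive. If $G_af\le\theta\,\Gamma f$ for all $0\le f\in L^{6/5}(\Omega)$, then $\theta E_a(u)>S_{HL}\|u\|_{HL}^2$ for all $0\ne u\in H^1_0(\Omega)$.
\item If $B_\delta(\xi)\subset\Omega$ and $f=U_{\xi,\lambda}^51_{B_\delta(\xi)}$, then
\[
\frac{S_{HL}}{S_{HL}(a)}\ge1+\frac{\la f,H_af\ra}D-C(\lambda\delta)^{-3}.
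\]
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The function $f=|u|^5$ has bounded support, so the last inequality in \eqref{eq-HLS} is strict. By \eqref{eq-var},
\[
\|u\|_6^{12}\le E_a(u)\la f,G_af\ra<\theta S^{-1}E_a(u)\|u\|_6^{10}.
\]
Now use the first inequality in \eqref{eq-HLS}.

(2) Write $w=U_{\xi,\lambda}$, $\beta=6-\alpha$ and $I(g,h)=\iint g(x)h(y)|x-y|^{-\alpha}dxdy$. The form $I$ is positive semidefinite. By Theorem \ref{thm-known}, H\"older's inequality and the Cauchy--Schwarz inequality for $I$,
\[
c_\alpha\int w^5|u|=I(w^\beta,w^{\beta-1}|u|)\le I(w^\beta,w^\beta)^{1-\frac1\beta}I(w^\beta,|u|^\beta)^{\frac1\beta}\le\|w\|_{HL}^{2\beta-1}\|u\|_{HL},
\]
with equality for $u=w$. Since $S_{HL}\|w\|_{HL}^2=3\pi^2/4$, this says that $\la w^5,|u|\ra^2\le DS_{HL}\|u\|_{HL}^2$. For $u=G_af$ we have $E_a(u)=\la f,u\ra\le\la w^5,|u|\ra$, and therefore
\[
\la f,G_af\ra=E_a(u)\le D\,S_{HL}/S_{HL}(a).
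\]
Finally, $\la f,\Gamma f\ra\ge D-\frac23\int_{|x-\xi|>\delta}w^6\ge D-C(\lambda\delta)^{-3}$.
\end{proof}

\section{Proof of Theorems \ref{thm-exist}, \ref{thm-comp} and \ref{thm-brezis}}\label{sec-3}

\begin{Def}\label{def-adm}
A positive symmetric kernel $K$ on $\Omega\times\Omega$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item $K-\Gamma$ is continuous on $\Omega\times\Omega$. We denote its restriction to the diagonal by $\phi_K$.
\item For some $b\in L^\infty_{\rm loc}(\Omega)$ and all $p\in\Omega$, $(-\Delta+b)K^p=\delta_p$ in $\Omega$.
\item For all $p\in\Omega$ and $\eta\in C_c^\infty(\Omega\setminus\{p\})$,
\begin{equation}\label{eq-adm}
\int_\Omega(K^p)^2\left|\nabla\frac{K\eta}{K^p}\right|^2dx\le\la\eta,K\eta\ra.
\end{equation}
\end{enumerate}
\end{Def}

By (1), (2) and interior elliptic estimates, $K\eta\in C^1(\Omega)$ and $K^p\in C^1(\Omega\setminus\{p\})$. Moreover, with $\varphi=K\eta/K^p$ and $r=|x-p|\to0$,
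\begin{equation}\label{eq-pole}
K^p=\frac1{4\pi r}+O(1),\qquad\nabla K^p=O(r^{-2}),\qquad\varphi=O(r),\qquad\nabla\varphi=O(1).
\end{equation}

\begin{Prop}\label{prop-comp}
If $K$ is admissible and $\phi_a\le\phi_K$ in $\Omega$, then $G_a\le K$ in $\Omega\times\Omega$.
\end{Prop}

\begin{proof}
By \eqref{eq-exhaust} and continuity, it suffices to prove $G_{a,\omega}\le K$ on $\omega\times\omega$ for every smooth domain $\omega\Subset\Omega$. We first note that
\begin{equation}\label{eq-strict}
\phi_{a,\omega}<\phi_a\le\phi_K\qquad\text{in }\omega.
\end{equation}
Indeed, for $z\in\omega$ the function $G_a^z-G_{a,\omega}^z$ is annihilated by $-\Delta+a$ in $\omega$ and is positive on $\partial\omega$. By coercivity and Harnack's inequality it is positive at $z$.

Fix $p\in\omega$ and put $h=G_{a,\omega}^p$, $k=K^p$. The quotient $h/k$ is continuous on $\overline\omega$, equals $1$ at $p$, and vanishes on $\partial\omega$. Suppose that $\kappa:=\max h/k>1$. The maximum is then attained at some $z\in\omega\setminus\{p\}$. The function $\rho:=h/(\kappa k)$ is $C^1$ near $z$, so
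\begin{equation}\label{eq-touch}
0\le\rho\le1\quad\text{in }\omega,\qquad 1-\rho(x)=o(|x-z|)\quad\text{as }x\to z.
\end{equation}

Let $\eta\ge0$ be a standard mollifier of mass one supported in $B_\eps(z)$. Put
\[
\varphi=\frac{K\eta}k,\qquad v=\frac{h\varphi}\kappa=\rho\,K\eta.
\]
Near $p$, the function $h$ satisfies the same bounds \eqref{eq-pole} as $k$. Hence $v$ is bounded, $|\nabla v|\lesssim|x-p|^{-1}$, and $v\in H^1_0(\omega)$. We have
\[
|\nabla(h\varphi)|^2+a(h\varphi)^2=h^2|\nabla\varphi|^2+\operatorname{div}(\varphi^2h\nabla h)\qquad\text{in }\omega\setminus\{p\}.
\]
The field $\varphi^2h\nabla h$ vanishes on $\partial\omega$, and its flux through $\partial B_r(p)$ is $O(r)$. Using $\rho\le1$ and \eqref{eq-adm}, we obtain
\[
E_a(v)=\int_\omega\rho^2k^2|\nabla\varphi|^2\le\la\eta,K\eta\ra.
\]
Therefore \eqref{eq-var}, applied in $\omega$, gives
\[
\la\eta,G_{a,\omega}\eta\ra\ge2\la\eta,v\ra-E_a(v)\ge\la\eta,K\eta\ra-2\int\eta\,(1-\rho)\,K\eta.
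\]
On $B_\eps(z)$ we have $K\eta=O(\eps^{-1})$ and, by \eqref{eq-touch}, $1-\rho=o(\eps)$. So the last integral tends to zero with $\eps$. Subtracting $\la\eta,\Gamma\eta\ra$ from both sides and letting $\eps\to0$, we get $\phi_{a,\omega}(z)\ge\phi_K(z)$. This contradicts \eqref{eq-strict}, and thus $h\le k$.
\end{proof}

\begin{Lem}\label{lem-adm}
\begin{enumerate}
\item If $b\in L^\infty(\Omega)$ is coercive, then $G_b$ is admissible.
\item If $\Omega\subset B_1$ and $0\le s<1$, then $K_s$ is admissible and $\phi_{K_s}(x)=\frac s{4\pi(1-|x|^2)}$. Moreover,
\begin{equation}\label{eq-F}
F_s(\tau)\le1+s^2,\qquad F_s(\tau)\le1+s\tau-\frac{1-s^2}2\tau^2\qquad(0\le\tau<1).
\end{equation}
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Only \eqref{eq-adm} needs proof. Let $k=G_b^p$ and $u\in C_c^\infty(\Omega\setminus\{p\})$. Testing the equation for $k$ with $u^2/k$ gives $\int k^2|\nabla(u/k)|^2=E_b(u)$. Such $u$ are dense in $H^1_0(\Omega)$. By Fatou's lemma, the left side is at most $E_b(u)$ for all $u\in H^1_0(\Omega)$. Take $u=G_b\eta$.

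(2) Differentiation gives
\[
F_s'=\frac{s-\tau}{1-\tau^2}F_s,\qquad F_s''=-\frac{1-s^2}{(1-\tau^2)^2}F_s.
\]
Thus $F_s\le F_s(s)$, and $F_s(s)\le1+s^2$ by the weighted arithmetic-geometric mean inequality. Since $F_s\ge\sqrt{1-\tau^2}$, we also have $F_s''\le-(1-s^2)$. This proves \eqref{eq-F}.

Put $b_s(x)=-(1-s^2)(1-|x|^2)^{-2}$. The formula for $F_s''$ shows that $K_s(0,x)=F_s(|x|)/(4\pi|x|)$ is annihilated by $-\Delta+b_s$ in $B_1\setminus\{0\}$. Let $T$ be a M\"obius automorphism of $B_1$, with conformal factor $|T'(x)|=(1-|Tx|^2)/(1-|x|^2)$. We have the classical identities
\begin{equation}\label{eq-mobius}
\begin{gathered}
\tau(Tx,Ty)=\tau(x,y),\qquad|Tx-Ty|^2=|T'(x)||T'(y)||x-y|^2,\\
\Delta(|T'|^{1/2}u\circ T)=|T'|^{5/2}(\Delta u)\circ T,
\end{gathered}
\end{equation}
and $|T'|^2\,b_s\circ T=b_s$. Choosing $Tp=0$, we see that $(-\Delta+b_s)K_s^p=0$ in $B_1\setminus\{p\}$. The function
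\[
K_s(x,y)-\Gamma(x-y)=\frac{F_s(\tau)-1}{\tau}\cdot\frac1{4\pi[x,y]}
\]
is locally Lipschitz on $B_1\times B_1$. This gives conditions (1) and (2) of Definition \ref{def-adm} and the value of $\phi_{K_s}$.

With $k=K_s^p$ and $\varphi=K_s\eta/k$, we have $-\operatorname{div}(k^2\nabla\varphi)=k\eta$ in $B_1\setminus\{p\}$. Multiply by $\varphi$ and integrate by parts. By \eqref{eq-pole} there is no contribution from $p$. For the boundary of $B_1$, write
\[
K_s(x,y)=\big((1-|x|^2)(1-|y|^2)\big)^{\frac{1-s}2}\,\frac{(1+\tau)^s}{4\pi|x-y|\,[x,y]^{1-s}}.
\]
For $y$ in a compact subset of $B_1$, the last factor is smooth and positive for $x$ near $\partial B_1$, up to the boundary. Hence $\varphi$ and $\nabla\varphi$ are bounded near $\partial B_1$, while $k\to0$ there because $s<1$. So $\int_{B_1}k^2|\nabla\varphi|^2=\la\eta,K_s\eta\ra$, which implies \eqref{eq-adm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-comp}]
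Both bounds on $G_a$ follow from Proposition \ref{prop-comp} and Lemma \ref{lem-adm}. If $\phi_a=\phi_b$, then $G_a=G_b$, and hence $a=b$. The bound on $S_{HL}(a)$ follows from \eqref{eq-F} and Lemma \ref{lem-dual}(1).
\end{proof}

Replacing $a$ by $R^2a(z+R\,\cdot)$ on $(\Omega-z)/R$ leaves $S_{HL}(a)$ unchanged and replaces $H_a$ by $RH_a(z+R\,\cdot,z+R\,\cdot)$. So any ball containing $\Omega$ may be taken to be $B_1$.

\begin{Cor}\label{cor-global}
There are $c,C>0$, depending only on $\Omega$, with the following property. If $b\in L^\infty(\Omega)$ is coercive and $\phi_b\le m$ in $\Omega$ for some $m\in[0,c]$, then
\begin{equation}\label{eq-global}
H_b(x,y)\le Cm-c|x-y|\qquad\text{for all }x,y\in\Omega.
\end{equation}
\end{Cor}

\begin{proof}
We may assume $\Omega\subset B_{1/2}(0)$, so that $\frac34\le[x,y]\le\frac54$. Apply Theorem \ref{thm-comp}(2) with $s=4\pi m\le\frac12$ and the second bound in \eqref{eq-F}.
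\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exist}]
\textbf{Step 1.} Fix a ball $B_\delta(\xi)\Subset\Omega$. By Lemma \ref{lem-dual}(2) and the continuity of $H_a$,
\[
\frac{S_{HL}}{S_{HL}(a)}\ge1+\frac{64}3\phi_a(\xi)\lambda^{-1}+o(\lambda^{-1})\qquad\text{as }\lambda\to\infty.
\]
Hence $S_{HL}(a)\le S_{HL}$ always holds, and $(1)\Rightarrow(2)$.

\textbf{Step 2.} The implication $(2)\Rightarrow(3)$ is the usual argument from \cite{BN}. Let $u_n$ be a minimizing sequence with $\|u_n\|_{HL}=1$ that converges to $u$ weakly and almost everywhere, and let $v_n=u_n-u$. The Brezis--Lieb lemma \cite{BL} and its nonlocal version \cite[Lemma 2.2]{GY} give
\[
\|u\|_{HL}^\beta+\|v_n\|_{HL}^\beta\to1,
\]
where $\beta=6$ if $\alpha=0$ and $\beta=2(6-\alpha)$ otherwise. Thus $\|u\|_{HL}^2+\|v_n\|_{HL}^2\ge1+o(1)$. Since $\int av_n^2\to0$,
\begin{align*}
S_{HL}(a)+o(1)=E_a(u)+\|\nabla v_n\|_2^2&\ge S_{HL}(a)\|u\|_{HL}^2+S_{HL}\|v_n\|_{HL}^2\\
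&\ge S_{HL}(a)+(S_{HL}-S_{HL}(a))\|v_n\|_{HL}^2+o(1).
\end{align*}
So $\|v_n\|_{HL}\to0$, $\|u\|_{HL}=1$, and $u$ is a minimizer.

\textbf{Step 3.} If (4) fails, then Lemma \ref{lem-dual}(1) with $\theta=1$ and the bound $S_{HL}(a)\le S_{HL}$ exclude a minimizer. Thus $(3)\Rightarrow(4)$. Corollary \ref{cor-global} with $m=0$ gives $(4)\Rightarrow(1)$.

\textbf{Step 4.} Let $a\in L^{3/2}(\Omega)$ be coercive. The map $u\mapsto\int au^2$ is weakly sequentially continuous on $H^1_0(\Omega)$, so Step 2 is unchanged. For the same reason, concentrating functions in $C_c^\infty(\R^3)$ at a point of $\Omega$ shows that $S_{HL}(a)\le S_{HL}$.

Suppose that $S_{HL}(a)=S_{HL}$. Let $\omega\Subset\Omega$ be a domain and let $a_\eps$ be a mollification of $a$ with $\eps$ small. For $u\in H^1_0(\omega)$, $E_{a_\eps}(u)$ is an average of the values of $E_a$ on translates of $u$. Hence $a_\eps$ is coercive on $\omega$, uniformly in $\eps$, and $E_{a_\eps}(u)\ge S_{HL}\|u\|_{HL}^2$. By the bounded case, $G_{a_\eps,\omega}f\le\Gamma f$ for $f\ge0$. Since $a_\eps\to a$ in $L^{3/2}(\omega)$, we have $G_{a_\eps,\omega}f\to G_{a,\omega}f$ in $H^1_0(\omega)$. By \eqref{eq-exhaust}, $G_af\le\Gamma f$. Lemma \ref{lem-dual}(1) now shows that $S_{HL}(a)$ is not achieved.
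\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-brezis}]
(1) By Lemma \ref{lem-green}(3), $\phi_a$ attains its maximum. If $a$ is critical, this maximum is at most $0$ by Theorem \ref{thm-exist}. If it were negative, then $\phi_{a-\eps}<0$ for small $\eps>0$, and so $S_{HL}(a-\eps)=S_{HL}$, a contradiction.

Conversely, let $\max\phi_a=\phi_a(x_0)=0$, so that $S_{HL}(a)=S_{HL}$. Let $\tilde a\le a$ with $\tilde a\not\equiv a$. If $\tilde a$ is not coercive, then $S_{HL}(\tilde a)\le0$. Otherwise \eqref{eq-res} gives $\phi_{\tilde a}(x_0)>0$, and $S_{HL}(\tilde a)<S_{HL}$.

(2) We may assume $B_R(z)=B_1$. Let $e$ be a unit vector and let $r\to0^+$. By Lemma \ref{lem-exp} with $y=-x$,
\[
H_a(x_0+re,x_0-re)=\frac{a(x_0)}{4\pi}\,r+o(r).
\]
On the other hand, Theorem \ref{thm-comp}(2) with $s=0$ and \eqref{eq-F} give
\[
H_a(x_0+re,x_0-re)\le-\frac{r}{4\pi[x_0+re,x_0-re]^2}=-\frac r{4\pi(1-|x_0|^2)^2}+o(r).
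\]
This proves \eqref{eq-brezis}. The choice $z=x_0$, $R=\operatorname{diam}\Omega$ gives $a(x_0)\le-(\operatorname{diam}\Omega)^{-2}$.

If $\Omega$ is convex, choose coordinates with $\Omega\subset\{x_3>0\}$ and $x_0=(0,0,d)$, where $d=\operatorname{dist}(x_0,\partial\Omega)$. For $\delta>0$ and large $R$, the ball of radius $R$ about $(0,0,R-\delta)$ contains $\Omega$. Letting $R\to\infty$ in \eqref{eq-brezis} gives $a(x_0)\le-\frac14(d+\delta)^{-2}$, and \eqref{eq-convex} follows.

(3) Let $W=\frac14\operatorname{dist}(\cdot,\partial\Omega)^{-2}$ in the convex case. For $\Omega=B_1$, let $W=(1-|x|^2)^{-2}$, which is at least $\frac14\operatorname{dist}(x,\partial\Omega)^{-2}$. The best constant in Hardy's inequality on a $C^2$ domain is at most $1/4$ \cite{MMP}. So, given $\eps>0$, there is $u\in C_c^\infty(\Omega)$ with $\int|\nabla u|^2<(1+\eps)\int Wu^2$.

Take $\chi\in C_c(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ on the support of $u$, and put $a_t=-t\chi W$ for $t\ge0$. Then $a_t$ is coercive exactly for $t<t_1$, where $t_1<1+\eps$ is the first eigenvalue of $-\Delta$ with weight $\chi W$. Testing with the first eigenfunction shows that $S_{HL}(a_t)\to0$ as $t\uparrow t_1$. Thus the continuous function $t\mapsto\max\phi_{a_t}$ is negative at $0$ and, by Theorem \ref{thm-exist}, positive near $t_1$. At one of its zeros, $a_t$ is critical, $\mathcal N_{a_t}\ne\emptyset$, and $a_t\ge-(1+\eps)W$ in $\Omega$. This settles the convex case.

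In the ball, \eqref{eq-mobius} shows that $|T'|^2a_t\circ T$ has the Robin function $|T'|\phi_{a_t}\circ T$. This potential is still bounded below by $-(1+\eps)W$. A suitable $T$ therefore moves the zero to any prescribed point $x_0$.
\end{proof}

\section{Asymptotic behavior}\label{sec-4}

Throughout this section, $\Omega$ is regular and $a\in C(\Omega)\cap L^\infty(\Omega)$ is critical. By Lemma \ref{lem-green}, $\Na$ is compact, and the following holds whenever $b_n\to a$ in $L^\infty(\Omega)$:
\begin{equation}\label{eq-loc}
H_{b_n}(x_n,y_n)\ge0\ \text{ and }\ |x_n-y_n|\to0\quad\Longrightarrow\quad\operatorname{dist}(x_n,\Na)\to0.
\end{equation}
By Theorem \ref{thm-brezis}, it follows that $a\le-c$ on $\{\phi_b>0\}$ for all $b$ close to $a$.

If $M(b)=0$, then \eqref{eq-asym} follows from Theorem \ref{thm-exist}. We therefore fix $b_n\to a$ with $M_n:=M(b_n)>0$. It is enough to prove \eqref{eq-asym} along a subsequence, and we pass to subsequences freely. Put
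\[
H_n:=H_{b_n},\qquad m_n:=\max_\Omega\phi_{b_n},\qquad e_n:=\frac{S_{HL}}{S_{HL}(b_n)}-1.
\]
Then $m_n\to0^+$ and $m_n^2\lesssim M_n\lesssim m_n^2$.

\begin{Prop}\label{prop-upper}
Along a subsequence, $e_n\ge(\frac{128}3+o(1))M_n$.
\end{Prop}

\begin{proof}
Choose $x_n$ with $\phi_{b_n}(x_n)>0$ and $\phi_{b_n}(x_n)^2/|a(x_n)|=(1+o(1))M_n$. By \eqref{eq-loc} we may assume $x_n\to x_*\in\Na$. Put $A=|a(x_*)|$, $r_n=4\phi_{b_n}(x_n)/A$ and $f=U_{x_n,1/r_n}^51_{B_\delta(x_n)}$, with $\delta$ from Lemma \ref{lem-exp}.

Insert \eqref{eq-exp} into $\la f,H_nf\ra$. The linear term integrates to zero by symmetry. Since $(1+|x|)^{3/2}U^5$ is integrable, dominated convergence and \eqref{eq-model} with $t=A/4$, $\Lambda=1$ give
\[
\frac{\la f,H_nf\ra}D=\left(\frac{8A}3+o(1)\right)r_n^2=\left(\frac{128}3+o(1)\right)M_n.
\]
The claim follows from Lemma \ref{lem-dual}(2).
\end{proof}

Let $u_n$ be as in Theorem \ref{thm-asym} and put $f_n=u_n^5$, so that $\la f_n,u_n\ra=\pi^2/4$. By \eqref{eq-HLS},
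\[
E_{b_n}(u_n)=S_{HL}(b_n)\|u_n\|_{HL}^2\le\frac{3\pi^2}{4(1+e_n)},\qquad\la f_n,\Gamma f_n\ra\le D.
\]
Together with \eqref{eq-var}, this yields
\begin{equation}\label{eq-chain}
D(1+e_n)\le\frac{\la f_n,u_n\ra^2}{E_{b_n}(u_n)}\le\la f_n,G_{b_n}f_n\ra\le D+\la f_n,H_nf_n\ra.
\end{equation}
The global bound \eqref{eq-global} now determines the scale of concentration.

\begin{Lem}\label{lem-scale}
Along a subsequence, there are $z_n\to\xi_0\in\Na$, $t\in\R$, $\zeta\in\R^3$ and $\Lambda>0$ with the following properties.
\begin{enumerate}
\item The functions $h_n(x,y):=m_n^{-1}H_n(z_n+m_nx,z_n+m_ny)$ are uniformly bounded above and converge locally uniformly to $t-\frac{|a(\xi_0)|}{8\pi}|x-y|$.
\item The functions $\tilde f_n:=m_n^{5/2}f_n(z_n+m_n\,\cdot)$ converge to $U_{\zeta,\Lambda}^5$ in $L^1(\R^3)\cap L^{6/5}(\R^3)$ and almost everywhere.
\end{enumerate}
\end{Lem}

\begin{proof}
By Proposition \ref{prop-upper} and \eqref{eq-chain},
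\begin{equation}\label{eq-pos}
\la f_n,H_nf_n\ra\ge cm_n^2>0.
\end{equation}
Hence there is $y_n\in\Omega$ with $\int H_n(x,y_n)f_n(x)\,dx>0$, and then $x_n\in\Omega$ with $H_n(x_n,y_n)>0$. By \eqref{eq-global},
\[
\int|x-y_n|f_n(x)\,dx\le Cm_n\|f_n\|_1,\qquad|x_n-y_n|\le Cm_n.
\]
Let $z_n=(x_n+y_n)/2$. By \eqref{eq-loc} we may assume $z_n\to\xi_0\in\Na$.

(1) The upper bound is \eqref{eq-global}. Apply Lemma \ref{lem-exp} with centers $z_n$ and $r_n=m_n$. Taking $x=-y=(x_n-z_n)/m_n$ gives $\phi_{b_n}(z_n)\ge-Cm_n$. So we may assume $\phi_{b_n}(z_n)/m_n\to t\in\R$. Taking $x=y$ with $|x|=L$ and using $\phi_{b_n}\le m_n$ gives $\limsup2L|\ell_n|\le1-t$. Since $L$ is arbitrary, $\ell_n\to0$. This proves (1).

(2) We have $\int|x|\tilde f_n\le C\|\tilde f_n\|_1$, so at least half of the mass of $\tilde f_n$ lies in a fixed ball $B$. As $\|\tilde f_n\|_{6/5}$ is constant, H\"older's inequality gives $\|\tilde f_n\|_1\le C$. Moreover,
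\begin{equation}\label{eq-rescale}
\la f_n,H_nf_n\ra=m_n^2\la\tilde f_n,h_n\tilde f_n\ra,
\end{equation}
so \eqref{eq-pos} and $h_n\le C$ give $\|\tilde f_n\|_1\ge c$. In summary,
\begin{equation}\label{eq-tight}
\int_B\tilde f_n\ge c,\qquad\int(1+|x|)\tilde f_n\le C.
\end{equation}
In particular $\|u_n\|_5^5=m_n^{1/2}\|\tilde f_n\|_1\to0$, so $\int b_nu_n^2\to0$. Since $E_{b_n}(u_n)\le3\pi^2/4=S\|u_n\|_6^2$, we get $\|\nabla u_n\|_2^2-S\|u_n\|_6^2\to0$.

By \eqref{eq-BE} and our normalization, the nonnegative functions $\tilde u_n=\tilde f_n^{1/5}$ satisfy $\tilde u_n-U_{\zeta_n,\Lambda_n}\to0$ in $\dot H^1(\R^3)$ for some $(\zeta_n,\Lambda_n)$. These parameters stay in a compact subset of $\R^3\times(0,\infty)$. Otherwise $U_{\zeta_n,\Lambda_n}\to0$ in $L^5(B)$ along a subsequence, contrary to \eqref{eq-tight}. So we may assume $\tilde f_n\to U_{\zeta,\Lambda}^5$ in $L^{6/5}$ and almost everywhere. The moment bound in \eqref{eq-tight} then gives convergence in $L^1$.
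\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-asym}]
\textbf{Step 1.} Put $A=|a(\xi_0)|$. Apply Fatou's lemma to the nonnegative functions $(C-h_n(x,y))\tilde f_n(x)\tilde f_n(y)$. By Lemma \ref{lem-scale}, \eqref{eq-rescale} and \eqref{eq-model},
\begin{equation}\label{eq-fatou}
\limsup_{n\to\infty}\frac{\la f_n,H_nf_n\ra}{Dm_n^2}\le\frac{64t}{3\Lambda}-\frac{8A}{3\Lambda^2}=\frac{128}3\frac{t^2}A-\frac{8A}3\left(\frac1\Lambda-\frac{4t}A\right)^2.
\end{equation}
By \eqref{eq-pos}, $t>0$. As $\phi_{b_n}(z_n)/m_n\to t$, the definition of $M_n$ gives $t^2/A\le\liminf M_n/m_n^2$. On the other hand, Proposition \ref{prop-upper} and \eqref{eq-chain} give
\[
\left(\frac{128}3+o(1)\right)M_n\le e_n\le\frac{\la f_n,H_nf_n\ra}D.
\]
Comparing this with \eqref{eq-fatou}, we conclude that
\begin{equation}\label{eq-limits}
\frac{M_n}{m_n^2}\to\frac{t^2}A,\qquad\Lambda t=\frac A4,\qquad\frac{e_n}{M_n}\to\frac{128}3,
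\end{equation}
and that all inequalities in \eqref{eq-chain} are equalities up to $o(m_n^2)$. In particular, \eqref{eq-asym} holds.

\textbf{Step 2.} Let $\theta_n=\la f_n,u_n\ra/\la f_n,G_{b_n}f_n\ra$, so that $\theta_n\to3$. Near equality in the second inequality of \eqref{eq-chain} gives
\begin{equation}\label{eq-near}
E_{b_n}(u_n-\theta_nG_{b_n}f_n)=E_{b_n}(u_n)-\frac{\la f_n,u_n\ra^2}{\la f_n,G_{b_n}f_n\ra}=o(m_n^2).
\end{equation}
Near equality in the third gives $\la f_n,\Gamma f_n\ra=D+o(m_n^2)$. Hence $v_n=3\Gamma f_n$ satisfies
\[
\|\nabla v_n\|_2^2\le9D=S\|U\|_6^2,\qquad\|v_n\|_6\ge\frac{\la f_n,v_n\ra}{\|f_n\|_{6/5}}=\|U\|_6+o(m_n^2).
\]
By \eqref{eq-BE}, there are $c_n,\xi_n,\lambda_n$ with $\|\nabla(v_n-c_nU_{\xi_n,\lambda_n})\|_2=o(m_n)$. The rescaled functions $m_n^{1/2}v_n(z_n+m_n\,\cdot)=3\Gamma\tilde f_n$ converge to $U_{\zeta,\Lambda}$ in $\dot H^1(\R^3)$. It follows that
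\[
c_n\to1,\qquad m_n\lambda_n\to\Lambda,\qquad(\xi_n-z_n)/m_n\to\zeta.
\]
By Lemma \ref{lem-scale}(1), $\phi_{b_n}(\xi_n)/m_n\to t$. With \eqref{eq-limits}, this gives the first two limits in \eqref{eq-profile}.

Finally, $w_n=3G_{b_n}f_n-c_n\Psi_n\in H^1_0(\Omega)$ solves
\[
(-\Delta+b_n)w_n=-\Delta(v_n-c_nU_{\xi_n,\lambda_n})\qquad\text{in }\Omega.
\]
By coercivity, $\|\nabla w_n\|_2=o(m_n)$. Together with \eqref{eq-near}, this gives the last assertion in \eqref{eq-profile}, with $\mu_n=c_n\theta_n/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-V}]
By \eqref{eq-res},
\begin{equation}\label{eq-phi}
\phi_{a+\eps V}=\phi_a-\eps Q_V+\eps^2P_\eps,\qquad P_\eps(x):=\la VG_a^x,G_{a+\eps V}(VG_a^x)\ra.
\end{equation}
By Lemma \ref{lem-green}, $Q_V(x)$ and $P_\eps(x)$ are bounded and continuous in $(\eps,x)$ for small $\eps\ge0$. Since $V\not\equiv0$, we have $P_\eps>0$. By \eqref{eq-loc}, the set $\{\phi_{a+\eps V}>0\}$ lies in any given neighborhood of $\Na$ once $\eps$ is small.

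If $q>0$, then \eqref{eq-phi} and $\phi_a\le0$ show that this set is empty for small $\eps$. If $q\le0$, then $\phi_{a+\eps V}(x)\ge\eps^2P_\eps(x)\gtrsim\eps^2$ at a point $x\in\Na$ with $Q_V(x)=q$. Theorem \ref{thm-exist} now gives the assertion on attainment. For $q\le0$, the same observations give
\[
M(a+\eps V)\gtrsim\eps^4\qquad\text{and}\qquad\eps^{-2}M(a+\eps V)\to M_V,
\]
where $M_V=0$ if $q=0$. By \eqref{eq-asym}, this proves the energy asymptotics in (1) and the two bounds in (2).

Let $q<0$. By \eqref{eq-profile} and \eqref{eq-phi},
\[
\eps_n^{-1}\phi_a(\xi_n)-Q_V(\xi_0)\to\sqrt{|a(\xi_0)|M_V}.
\]
Since $\phi_a\le0$ and $-Q_V(\xi_0)\le\sqrt{|a(\xi_0)|M_V}$, the last inequality is an equality and $\phi_a(\xi_n)=o(\eps_n)$. The limit of $\eps_n\lambda_n$ follows from \eqref{eq-profile}.

Under the additional assumptions in (2), we have $\phi_{a+\eps V}(x_0+h)\le-c|h|^2+C\eps|h|+C\eps^2$ for small $h$. So $\phi_{a+\eps V}$ is positive only within distance $C\eps$ of $x_0$. Locally uniformly in $y$,
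\[
\eps^{-2}\phi_{a+\eps V}(x_0+\eps y)\to-\tfrac12y\cdot\mathcal Ay-\nabla Q_V(x_0)\cdot y+P_0(x_0).
\]
The maximum of the right side is $\gamma$. Hence $\eps^{-4}M(a+\eps V)\to\gamma^2/|a(x_0)|$, and the remaining assertions follow from Theorem \ref{thm-asym}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFL} R. D. Benguria, R. L. Frank and M. Loss, \emph{The sharp constant in the Hardy--Sobolev--Maz'ya inequality in the three dimensional upper half-space}, Math. Res. Lett. 15 (2008), 613--622.

\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.

\bibitem{B} H. Brezis, \emph{Elliptic equations with limiting Sobolev exponents---the impact of topology}, Comm. Pure Appl. Math. 39 (1986), S17--S39.

\bibitem{BL} H. Brezis and E. H. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

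\bibitem{BN} H. Brezis and L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36 (1983), 437--477.

\bibitem{DDMSV} C. Dellacherie, M. Duarte, S. Mart\'inez, J. San Mart\'in and P. Vandaele, \emph{Powers of Brownian Green potentials}, arXiv:2004.02930.

\bibitem{DK} N. De Nitti and T. K\"onig, \emph{Critical functions and blow-up asymptotics for the fractional Brezis--Nirenberg problem in low dimension}, arXiv:2111.13417.

\bibitem{DS} P. G. Doyle and J. L. Snell, \emph{Random Walks and Electric Networks}, Mathematical Association of America, 1984.

\bibitem{D} O. Druet, \emph{Elliptic equations with critical Sobolev exponents in dimension 3}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 19 (2002), 125--142.

\bibitem{E} P. Esposito, \emph{On some conjectures proposed by Ha\"im Brezis}, Nonlinear Anal. 56 (2004), 751--759.

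\bibitem{FKK1} R. L. Frank, T. K\"onig and H. Kova\v r\'\i k, \emph{Energy asymptotics in the three-dimensional Brezis--Nirenberg problem}, Calc. Var. Partial Differential Equations 60 (2021); arXiv:1908.01331.

\bibitem{FKK2} R. L. Frank, T. K\"onig and H. Kova\v r\'\i k, \emph{Blow-up of solutions of critical elliptic equations in three dimensions}, Anal. PDE 17 (2024); arXiv:2102.10525.

\bibitem{GY} F. Gao and M. Yang, \emph{The Brezis--Nirenberg type critical problem for the nonlinear Choquard equation}, Sci. China Math. 61 (2018), 1219--1242.

\bibitem{G} J. Gao, \emph{Existence and asymptotics for the upper critical Choquard equation in dimension three}, arXiv:2603.24089.

\bibitem{HV} E. Hebey and M. Vaugon, \emph{From best constants to critical functions}, Math. Z. 237 (2001), 737--767.

\bibitem{L} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.

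\bibitem{MMP} M. Marcus, V. J. Mizel and Y. Pinchover, \emph{On the best constant for Hardy's inequality in $\R^n$}, Trans. Amer. Math. Soc. 350 (1998), 3237--3255.

\bibitem{MVS} V. Moroz and J. Van Schaftingen, \emph{A guide to the Choquard equation}, J. Fixed Point Theory Appl. 19 (2017), 773--813.

\bibitem{VWY} G. Vaira, Y. Wu and M. Yang, \emph{Critical functions and asymptotics for fractional Hartree Brezis--Nirenberg problems in low dimensions}, arXiv:2610.26161.

\bibitem{WY} Y. Wu and M. Yang, \emph{Blow-up asymptotics for a critical Hartree-type Br\'ezis--Nirenberg problem in dimension three}, arXiv:2607.25759.

\end{thebibliography}

\end{document}
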